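\documentclass[reqno,11pt]{amsart}

\usepackage{a4wide}
\usepackage{mathtools}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}
\usepackage[colorlinks,citecolor=green,linkcolor=red]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\X}{{\rm X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\lip}{{\rm lip}}
\newcommand{\Comp}{{\rm Comp}}
\newcommand{\KE}{{\rm KE}}
\newcommand{\ppi}{{\boldsymbol\pi}}
\newcommand{\fr}{\penalty-20\null\hfill\(\blacksquare\)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Master test plans via the Lindel\"of property}
\author{Claude}
\date{Autonomous unpublished manuscript}
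\keywords{Sobolev space, master test plan, Lindel\"of property}
\subjclass[2020]{46E36, 53C23}

\begin{document}
\begin{abstract}
We give a short proof that on every metric measure space one test plan
determines both the Sobolev functions and their minimal weak upper
gradients. The pairs \((f,G)\) satisfying the weak upper gradient
inequality along a given plan form a closed subset of the separable space
\(L^p\times L^p\). Hence countably many plans impose the same condition as
all of them, and these can be summed. The Sobolev space need not be
separable. The argument applies to any family of test plans, and on
\(\sf RCD\) spaces it yields a master test plan concentrated on
\(1\)-Lipschitz curves.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
\noindent
Sobolev functions on a metric measure space \((\X,\sfd,\mm)\) can be
described by relaxation, following J.\ Cheeger \cite{Cheeger}, or through
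their restrictions to curves, following N.\ Shanmugalingam \cite{Sha} and
L.\ Ambrosio, N.\ Gigli, and G.\ Savar\'e \cite{AGS14}. By \cite{AGS13},
these descriptions lead to the same space \(W^{1,p}(\X)\) and to the same
modulus of the gradient \(|Df|_p\), for every \(p\in(1,\infty)\).
\medskip

In the description via curves, \(f\in L^p(\mm)\) is Sobolev when there is a
non-negative \(G\in L^p(\mm)\) such that
\begin{equation}\tag{\(\star\)}\label{eq:star}
f\circ\gamma\in W^{1,1}(0,1)\quad\text{ and }\quad
|(f\circ\gamma)'(t)|\leq G(\gamma_t)\,|\dot\gamma_t|\;\text{ for a.e.\ }t\in(0,1)
\end{equation}
for all curves \(\gamma\) outside an exceptional family, and \(|Df|_p\) is
the least such \(G\). In \cite{AGS14,AGS13} a family is exceptional when it
is negligible for every \textbf{\(q\)-test plan}, where \(q\) is conjugate
to \(p\). These plans are the probability measures on curves with bounded
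compression and finite \(q\)-energy, so the definition involves, in general,
uncountably many measures.

E.\ Pasqualetto \cite[Theorem 2.6]{Pas20} discovered that one of them, a
\textbf{master test plan}, is enough to compute \(|Df|_p\) for all
\(f\in W^{1,p}(\X)\). His proof uses plans representing gradients and the
calculus of normed modules. It first appeared under the assumption that
\(W^{1,p}(\X)\) is separable, which was removed in the published version.
He asked whether one plan can also decide which functions are Sobolev
\cite[Problem 2.7]{Pas20}. N.\ Gigli and F.\ Nobili \cite[Theorem A.2]{GN}
showed that it can, with techniques from optimal transport. The related
result for \(\rm BV\) functions in \cite{NPS} rests on the separability of
the set of plans in the narrow topology.

The simplest proof of the existence of a master test plan that we know of
is in Pasqualetto's later note \cite{Pas22}. There each plan is
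disintegrated along the evaluation map, and, as in \cite{EBS}, a function
\(\Phi[\ppi,f]\) is defined by taking essential suprema of
\(|(f\circ\gamma)'|/|\dot\gamma|\) on the fibres. Master families of plans
are characterised in terms of \(\Phi\), and \(\Phi\) is shown to be
continuous in \(f\). Finally, countably many plans are selected for each
element of a dense sequence in \(W^{1,p}(\X)\). That argument needs
\(W^{1,p}(\X)\) to be separable and does not detect the Sobolev functions.
\medskip

The purpose of this paper is to give a simpler proof, which yields the
theorem in the strong form of \cite{GN}: on any metric measure space there
is a \(q\)-test plan \(\ppi_q\) such that, for \(f,G\in L^p(\mm)\) with
\(G\geq 0\),
\[
\eqref{eq:star}\text{ holds for }\ppi_q\text{-a.e.\ }\gamma
\quad\Longleftrightarrow\quad
f\in W^{1,p}(\X)\text{ and }|Df|_p\leq G\;\;\mm\text{-a.e.}
\]
See Theorem \ref{thm:master}. The idea is to let \(f\) and \(G\) vary
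independently, and never to compute the minimal gradient associated with a
plan. There are three steps:
\begin{itemize}
\item[\(\rm a)\)] The pairs \((f,G)\) for which \eqref{eq:star} holds
\(\ppi\)-a.e.\ form a closed set \(\W(\ppi)\subseteq L^p(\mm)\times L^p(\mm)\).
\item[\(\rm b)\)] The space \(L^p(\mm)\times L^p(\mm)\) is separable, so the
intersection of all the sets \(\W(\ppi)\) equals the intersection of
countably many of them. This is the Lindel\"of property.
\item[\(\rm c)\)] A weighted sum of the corresponding plans is a test plan.
\end{itemize}
Item a) is an easy case of the known stability of weak upper gradients
\cite[Section 5]{AGS13}, and we prove it by the classical argument of
B.\ Fuglede \cite{Fuglede}. Item c) is the last step of the proof of
\cite[Theorem 2.6]{Pas20}. Our contribution is the use of b), which replaces
all the rest. The three steps are proved below from the definitions. The
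equivalence theorem of \cite{AGS13}, on which \cite{Pas20} also relies,
enters only at the end, to express the conclusion in terms of relaxed slopes.
It is not needed if \(W^{1,p}(\X)\) is defined by means of test plans, as it
is in \cite{GN,Pas22}.
\medskip

The argument reduces an arbitrary family of test plans to a single plan.
In the last section, which is not needed for the main theorem, we use this
to recover the second result of \cite{Pas20}: on \({\sf RCD}(K,\infty)\)
spaces, for \(p=2\), there is a master test plan concentrated on
equi-Lipschitz curves.

\section{Preliminaries}
\subsection{Sobolev functions}
Throughout, \((\X,\sfd)\) is a complete and separable metric space,
\(\mm\neq 0\) is a non-negative Borel measure that is finite on bounded
sets, and \(p,q\in(1,\infty)\) satisfy \(\frac1p+\frac1q=1\). The space
\(L^p(\mm)\) is separable, because \(\mm\) is \(\sigma\)-finite and the
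Borel \(\sigma\)-algebra is countably generated.

We write \(\lip(f)(x)\coloneqq\limsup_{y\to x}|f(y)-f(x)|/\sfd(x,y)\), with
value \(0\) at isolated points. A function \(G\in L^p(\mm)\) is a
\textbf{relaxed slope} of \(f\in L^p(\mm)\) if there are boundedly supported
Lipschitz functions \(f_n\to f\) in \(L^p(\mm)\) such that \(\lip(f_n)\)
converges weakly in \(L^p(\mm)\) to some \(G'\leq G\). The
\textbf{Sobolev space} \(W^{1,p}(\X)\) consists of the functions having a
relaxed slope, and \(|Df|_p\) denotes the relaxed slope of least norm.

We shall use the following standard description of \(W^{1,1}(0,1)\);
compare the proof of \cite[Lemma 2.1]{AGS13}.
\begin{remark}\label{rmk:1d}{\rm
Let \(u,g\in L^1(0,1)\) with \(g\geq 0\). Then \(u\in W^{1,1}(0,1)\) and
\(|u'|\leq g\) a.e.\ if and only if
\begin{equation}\label{eq:1d}
\bigg|\int_0^1u\,\varphi'\,\d t\bigg|\leq\int_0^1 g\,|\varphi|\,\d t
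\quad\text{ for every }\varphi\in C^1_c(0,1).
\end{equation}
Necessity is integration by parts. Conversely, by \eqref{eq:1d} the
functional \(\varphi\mapsto-\int_0^1 u\,\varphi'\,\d t\) extends to a
functional of norm at most \(1\) on \(L^1(g\,\d t)\). It is therefore
represented by some \(\theta\) with \(|\theta|\leq 1\), which means that
\(u'=\theta g\).
\fr}\end{remark}

\subsection{Test plans and weak upper gradients}
We endow \(C([0,1],\X)\) with the uniform distance and set
\(\e_t(\gamma)\coloneqq\gamma_t\). If \(\gamma\) is absolutely continuous,
\(|\dot\gamma_t|\coloneqq\lim_{h\to 0}\sfd(\gamma_{t+h},\gamma_t)/|h|\) is
its \textbf{metric speed}, which exists for a.e.\ \(t\).
\begin{definition}[Test plan \cite{AGS13}]
A \textbf{\(q\)-test plan} is a Borel probability measure \(\ppi\) on
\(C([0,1],\X)\), concentrated on absolutely continuous curves, such that
for some constant \(C\)
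\[
(\e_t)_\#\ppi\leq C\mm\;\text{ for all }t\in[0,1],\qquad
\KE_q(\ppi)\coloneqq\int\!\!\!\int_0^1|\dot\gamma_t|^q\,\d t\,\d\ppi(\gamma)<+\infty.
\]
We write \(\Comp(\ppi)\) for the least such \(C\), and \(\Pi_q\) for the
family of all \(q\)-test plans.
\end{definition}
The family \(\Pi_q\) is not empty: take constant curves, distributed
according to the normalised restriction of \(\mm\) to a ball of positive
measure. For \(\ppi\in\Pi_q\) and a Borel function
\(h\colon\X\to[0,+\infty]\), H\"older's inequality gives
\begin{equation}\label{eq:holder}
\int\!\!\!\int_0^1h(\gamma_t)\big(1+|\dot\gamma_t|\big)\,\d t\,\d\ppi(\gamma)
\leq\Comp(\ppi)^{1/p}\big(1+\KE_q(\ppi)^{1/q}\big)\|h\|_{L^p(\mm)}.
\end{equation}
Applied to the indicator function of an \(\mm\)-negligible set, this shows
that the next definition does not depend on the Borel representatives of
\(f\) and \(G\).
\begin{definition}[Weak upper gradient along a plan]
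For \(\ppi\in\Pi_q\) we set
\[
\W(\ppi)\coloneqq\big\{(f,G)\in L^p(\mm)\times L^p(\mm)\;\big|\;
G\geq 0\text{ and \eqref{eq:star} holds for }\ppi\text{-a.e.\ }\gamma\big\}.
\]
If \((f,G)\in\W(\ppi)\), we call \(G\) a \textbf{\((\ppi,p)\)-weak upper
gradient} of \(f\). The functions \(f\) having one form the space
\(W^{1,p}_\ppi(\X)\), and the \(\mm\)-a.e.\ least one is denoted by
\(|Df|_{\ppi,p}\).
\end{definition}
By Fubini's theorem, this is the notion of \cite[Definition 1.11]{Pas20}.
We will not need to know in advance that a least weak upper gradient exists.
In this notation, the equivalence between the definitions of Sobolev space
reads as follows; see \cite[Remark 4.10, Theorem 7.4, and Section 8.2]{AGS13}
and also \cite{AILP}.
\begin{theorem}[Equivalence of definitions \cite{AGS13}]\label{thm:AGS}
Let \(f,G\in L^p(\mm)\). Then \((f,G)\in\W(\ppi)\) for every
\(\ppi\in\Pi_q\) if and only if \(f\in W^{1,p}(\X)\) and \(|Df|_p\leq G\)
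holds \(\mm\)-a.e.
\end{theorem}

\section{Master test plans on arbitrary metric measure spaces}
\subsection{Reduction of a family of plans to a single plan}
The only analytic ingredient is the following lemma.
\begin{lemma}\label{lem:closed}
For every \(\ppi\in\Pi_q\), the set \(\W(\ppi)\) is closed in
\(L^p(\mm)\times L^p(\mm)\).
\end{lemma}
\begin{proof}
Let \((f_n,G_n)\in\W(\ppi)\) converge to \((f,G)\), so that \(G\geq 0\).
After passing to a subsequence, the function
\[
h\coloneqq|f|+G+\sum_{n=1}^\infty\big(|f_n-f|+|G_n-G|\big)
\]
belongs to \(L^p(\mm)\). By \eqref{eq:holder}, \(\ppi\)-a.e.\ curve
\(\gamma\) satisfies \(\int_0^1h(\gamma_t)(1+|\dot\gamma_t|)\,\d t<+\infty\),
as well as \eqref{eq:star} for all the pairs \((f_n,G_n)\). Fix such a curve.
Since the terms of a convergent series tend to zero,
\[
f_n\circ\gamma\to f\circ\gamma\quad\text{ and }\quad
(G_n\circ\gamma)|\dot\gamma|\to(G\circ\gamma)|\dot\gamma|
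\quad\text{ in }L^1(0,1).
\]
Condition \eqref{eq:1d} is preserved by \(L^1\)-convergence of \(u\) and
\(g\). Hence, by Remark \ref{rmk:1d}, the pair \((f,G)\) satisfies
\eqref{eq:star} along \(\gamma\).
\end{proof}

\begin{proposition}\label{prop:reduction}
Let \(\Pi\subseteq\Pi_q\) be non-empty. Then there is a \(q\)-test plan
\(\bar\ppi\), which is a countable convex combination of elements of
\(\Pi\), such that
\[
\W(\bar\ppi)=\bigcap_{\ppi\in\Pi}\W(\ppi).
\]
\end{proposition}
\begin{proof}
\textsc{Step 1.}
Let \((U_k)_{k\geq 1}\) be a countable base of open sets for
\(L^p(\mm)\times L^p(\mm)\). For each \(k\), choose \(\ppi^k\in\Pi\) with
\(U_k\cap\W(\ppi^k)=\emptyset\) if there is such a plan, and choose
\(\ppi^k\in\Pi\) arbitrarily otherwise. Suppose that \((f,G)\notin\W(\ppi)\)
for some \(\ppi\in\Pi\). By Lemma \ref{lem:closed}, some \(U_k\) contains
\((f,G)\) and is disjoint from \(\W(\ppi)\). This \(U_k\) is then disjoint
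from \(\W(\ppi^k)\), so \((f,G)\notin\W(\ppi^k)\). Therefore
\(\bigcap_k\W(\ppi^k)=\bigcap_{\ppi\in\Pi}\W(\ppi)\).

\noindent\textsc{Step 2.}
Put
\[
\bar\ppi\coloneqq c\sum_{k=1}^\infty
\frac{2^{-k}\,\ppi^k}{1+\Comp(\ppi^k)+\KE_q(\ppi^k)},
\]
where \(c>0\) makes \(\bar\ppi\) a probability measure. Then
\((\e_t)_\#\bar\ppi\leq c\,\mm\) for all \(t\) and \(\KE_q(\bar\ppi)\leq c\),
so \(\bar\ppi\in\Pi_q\). All the weights are positive, so a set of curves is
\(\bar\ppi\)-negligible exactly when it is \(\ppi^k\)-negligible for every
\(k\). Thus \(\W(\bar\ppi)=\bigcap_k\W(\ppi^k)\).
\end{proof}

\subsection{Existence of master test plans}
\begin{definition}[Master test plan {\cite[Definition 2.5]{Pas20}}]
A plan \(\ppi\in\Pi_q\) is a \textbf{master \(q\)-test plan} if
\(|Df|_{\ppi,p}=|Df|_p\) holds \(\mm\)-a.e.\ for every \(f\in W^{1,p}(\X)\).
\end{definition}
\begin{theorem}[Existence of master test plans]\label{thm:master}
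On every metric measure space \((\X,\sfd,\mm)\), and for all conjugate
exponents \(p,q\in(1,\infty)\), there is a master \(q\)-test plan
\(\ppi_q\) that moreover satisfies \(W^{1,p}_{\ppi_q}(\X)=W^{1,p}(\X)\).
\end{theorem}
\begin{proof}
Let \(\ppi_q\) be the plan given by Proposition \ref{prop:reduction} for
\(\Pi=\Pi_q\). By Theorem \ref{thm:AGS},
\[
\W(\ppi_q)=\big\{(f,G)\in W^{1,p}(\X)\times L^p(\mm)\;\big|\;
|Df|_p\leq G\;\;\mm\text{-a.e.}\big\}.
\]
So \(f\) has a \((\ppi_q,p)\)-weak upper gradient if and only if
\(f\in W^{1,p}(\X)\), and in that case the least one is \(|Df|_p\).
\end{proof}
\begin{remark}{\rm
The space \(W^{1,p}(\X)\) may fail to be separable
\cite[Proposition 44]{ACDM}. This does not affect the proof, because its
norm is never used: two pairs \((f,G)\) and \((\tilde f,\tilde G)\) can lie
in the same small set \(U_k\) even if \(|D(f-\tilde f)|_p\) is large.
\fr}\end{remark}

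\section{Lipschitz master test plans on \texorpdfstring{\(\sf RCD\)}{RCD} spaces}
In this section \(p=q=2\) and \((\X,\sfd,\mm)\) is an
\({\sf RCD}(K,\infty)\) space, for some \(K\in\R\). We give a short proof of
\cite[Theorem 3.4]{Pas20}. As there, the required curves come from regular
Lagrangian flows.

\subsection{Flows of gradients}
On an \({\sf RCD}(K,\infty)\) space, the pairing
\[
\langle\nabla f,\nabla g\rangle\coloneqq
\tfrac12\big(|D(f+g)|_2^2-|Df|_2^2-|Dg|_2^2\big)
\]
is bilinear on \(W^{1,2}(\X)\) and satisfies
\(|\langle\nabla f,\nabla g\rangle|\leq|Df|_2|Dg|_2\). Let
\({\rm Test}^\infty(\X)\) be the vector space of all bounded \(g\) in the
domain of the Laplacian with \(|Dg|_2\in L^\infty(\mm)\) and
\(\Delta g\in W^{1,2}(\X)\cap L^\infty(\mm)\). It is dense in
\(W^{1,2}(\X)\) \cite{Savare,Gigli18a}. Pushing a measure \(\mu\) forward
by the regular Lagrangian flow of \(\nabla g\) gives the following result;
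see \cite{Gigli18b} for this formulation.
\begin{theorem}[Regular Lagrangian flows \cite{AT}]\label{thm:RLF}
Let \(g\in{\rm Test}^\infty(\X)\), and let \(\mu\) be a Borel probability
measure with \(\mu\leq C\mm\) for some \(C\). Then there is a \(2\)-test plan
\(\ppi\) with \((\e_0)_\#\ppi=\mu\) such that, for every
\(f\in W^{1,2}(\X)\) and \(\ppi\)-a.e.\ \(\gamma\),
\[
|\dot\gamma_t|=|Dg|_2(\gamma_t)\quad\text{ and }\quad
(f\circ\gamma)'(t)=\langle\nabla f,\nabla g\rangle(\gamma_t)
\quad\text{ for a.e.\ }t\in(0,1).
\]
\end{theorem}

\subsection{Existence of Lipschitz master test plans}
\begin{theorem}\label{thm:RCD}
Every \({\sf RCD}(K,\infty)\) space has a master \(2\)-test plan
concentrated on \(1\)-Lipschitz curves.
\end{theorem}
\begin{proof}
Apply Proposition \ref{prop:reduction} to the family \(\Pi\) of all
\(2\)-test plans concentrated on \(1\)-Lipschitz curves. The resulting plan
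\(\ppi_2\) again belongs to \(\Pi\). Fix \(f\in W^{1,2}(\X)\). Theorem
\ref{thm:AGS} gives \((f,|Df|_2)\in\W(\ppi_2)\), so it remains to prove that
\(|Df|_2\leq G\) whenever \((f,G)\in\W(\ppi_2)\). We claim that for every
\(g\in{\rm Test}^\infty(\X)\)
\begin{equation}\label{eq:claim}
|\langle\nabla f,\nabla g\rangle|\leq G\,|Dg|_2\quad\mm\text{-a.e.}
\end{equation}
By homogeneity we may assume \(|Dg|_2\leq 1\). Set
\(h\coloneqq\big(|\langle\nabla f,\nabla g\rangle|-G|Dg|_2\big)^+\in L^1(\mm)\),
and take \(\mu\) and \(\ppi\) as in Theorem \ref{thm:RLF}. Then
\(\ppi\in\Pi\), so \((f,G)\in\W(\ppi)\), and hence
\(\int h\circ\e_t\,\d\ppi=0\) for a.e.\ \(t\). This integral is continuous in
\(t\): if bounded continuous functions \(h_j\) converge to \(h\) in
\(L^1(\mm)\), then by bounded compression the continuous functions
\(t\mapsto\int h_j\circ\e_t\,\d\ppi\) converge to it uniformly. Taking
\(t=0\) gives \(\int h\,\d\mu=0\), and \eqref{eq:claim} follows because
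\(\mu\) is arbitrary.

Letting \(g\to f\) in \(W^{1,2}(\X)\) in \eqref{eq:claim}, we obtain
\(|Df|_2^2\leq G\,|Df|_2\). Since \(G\geq 0\), this gives \(|Df|_2\leq G\)
\(\mm\)-a.e.
\end{proof}

\end{document}
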